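\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The zero-noise limit of the cyclic cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Marsan and Sablik that the three-state cyclic cellular automaton on $\Z$ is strongly stochastically stable under uniform noise, with limit $\frac13(\delta_0+\delta_1+\delta_2)$. We obtain strong stochastic stability for general zero-range noise as well, with no symmetry assumption on the noise or on the invariant measures. At scale $\eps^{-1/2}$, all stationary space-time diagrams converge to one random field, a polynuclear growth process read modulo three. The density of interfaces is equivalent to a constant times $\sqrt\eps$, so linear response fails. Every positive mixture of the three constant configurations is selected by some bias of the noise.
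\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic stability: the selection problem}

A cellular automaton (CA) usually has many invariant measures. Following an idea of Kolmogorov \cite{ER85}, one can look for the observable ones by adding errors of probability $\eps$ and letting $\eps$ go to $0$. The limits of invariant measures of the noisy system are called stochastically stable. Marsan and Sablik \cite{MS24} call a CA strongly stochastically stable when there is only one such limit.

They proved this property for nilpotent CA and for classes of CA with a spreading symbol, and they showed that the stability of a given measure is undecidable. Their examples, like Toom's eroders \cite{Toom80}, have a constant configuration that repairs its errors. Other results cover noisy systems with an invariant Bernoulli measure \cite{MST19,MT26}, and automata built to have prescribed limits \cite{MS24b} or several phase transitions \cite{MSTo26}. None of them says what the noise selects when several phases compete and each of them is unstable.

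\subsection{The cyclic automaton}

The basic model of such a competition is the rock--paper--scissors rule. Cells have a colour in $\Z/3\Z$, and a cell of colour $a$ takes the colour $a+1$ when a neighbour has it. Without noise and from a uniform random configuration, monochromatic regions grow forever while every cell keeps changing colour \cite{Fisch90}. Hellouin de Menibus and Le Borgne \cite{HLB21} showed that the Bernoulli measure with positive parameters $(p_0,p_1,p_2)$ converges to $p_2\delta_0+p_0\delta_1+p_1\delta_2$, where $\delta_a$ is the Dirac mass on the constant configuration $a$. So the deterministic system remembers its initial law.

Marsan and Sablik conjectured \cite[Section 7]{MS24} that under uniform noise the only stochastically stable measure is $\frac13(\delta_0+\delta_1+\delta_2)$. Symmetry does not settle this. The noisy automaton is not known to be ergodic, and ergodicity can fail in dimension one \cite{Gacs01}. Some invariant measures could therefore favour a colour or a position. Nor can one expand around a constant configuration, since a single error can overturn it.

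\subsection{Results and methods}

We prove the conjecture, and extend it to noises with no symmetry (Theorem \ref{thm:main}).

It is well known that a configuration lifts to a height function on which the automaton acts by taking local maxima \cite{BF95,HLB21}. An error in a flat region may start a new layer, as in the polynuclear growth (PNG) model \cite{PS00}. The idea that the roughness of such a height destroys collective oscillations comes from physics \cite{GMSB93}. To turn it into a proof we have to solve two problems.

First, an error next to an interface may create a \emph{vortex}, around which the height cannot be defined. Vortices break the monotonicity of the dynamics. They cannot be neglected, because without them every slope would be conserved. We show that on average they damp the slope linearly. This gives a sharp bound on the growth speed under every invariant measure.

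Second, the limiting growth model has to forget its height modulo three, and for a biased noise we know no explicit stationary law for it. We prove a uniqueness theorem for its eternal solutions by a geometric argument. Uniqueness up to an additive constant is known for related Poisson models \cite{CP12,BCK14}; here the constant must also be a multiple of three. We borrow the countability argument for exceptional directions from Licea and Newman \cite{LN96}, and the idea of modifying the environment along a geodesic from van den Berg and Kesten \cite{BK93}.

\subsection{Description of the paper}

Section \ref{sec:def} gives the definitions and the main statements. Section \ref{sec:plane} proves uniqueness for the growth model, and Section \ref{sec:speed} bounds the speed of the noisy automaton. These two sections share only a shape theorem, whose standard proof is in Appendix \ref{app}. Section \ref{sec:limit} combines them into a scaling limit, from which Section \ref{sec:proofs} deduces the main statements.

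\section{Stochastic stability for the cyclic automaton}\label{sec:def}

\subsection{Statements}

Let $\A=\Z/3\Z$. The cyclic CA $F:\A^\Z\to\A^\Z$ is
\[
(Fx)_i=\begin{cases}x_i+1&\text{if }x_i+1\in\{x_{i-1},x_{i+1}\},\\ x_i&\text{otherwise.}\end{cases}
\]
Given a stochastic matrix $\Theta_\eps$ on $\A$, the \emph{zero-range perturbation} $F_\eps$ applies $F$ and then, independently at each cell, replaces the colour $a$ by $b$ with probability $\Theta_\eps(a,b)$.

\begin{defn}
Let $\rho\in(0,\infty)^\A$. The family $(F_\eps)$ \emph{has rates $\rho$} if for every $c\in\A$, as $\eps\to0$ (possibly along a sequence),
\[
\Theta_\eps(c-1,c)=(\rho_c+o(1))\,\eps,\qquad \Theta_\eps(c+1,c)=O(\eps).
\]
\end{defn}

\begin{example}
Let $q$ be a positive probability vector. The \emph{noise with bias $q$} redraws each cell according to $q$ with probability $\eps$. It has rates $q$. The \emph{uniform noise} is the case $q=(\frac13,\frac13,\frac13)$.
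\end{example}

Invariant measures are not assumed to be shift-invariant. We write $\|\cdot\|_U$ for the total variation distance on a finite window $U\subset\Z$.

\begin{thm}[Stability of the cyclic CA]\label{thm:main}
For every $\rho$ there are a number $v=v(\rho)>0$ and a positive probability vector $\alpha=\alpha(\rho)$ with the following properties. Put $\pi=\sum_a\alpha_a\delta_a$. Let $(F_\eps)$ have rates $\rho$, and let $\pi_\eps$ be any $F_\eps$-invariant measures. As $\eps\to0$:
\begin{enumerate}
\item $\pi_\eps\to\pi$ weakly. Thus $F$ is strongly stochastically stable under $(F_\eps)$.
\item $\pi_\eps(x_0\ne x_1)\sim v\sqrt\eps$.
\item For every finite $U$, with the supremum taken over all initial laws $\mu$,
\[
\sup_\mu\ \limsup_{n\to\infty}\ \frac1n\sum_{t<n}\|F_\eps^t\mu-\pi\|_U\longrightarrow0 .
\]
\end{enumerate}
If $\rho_0=\rho_1=\rho_2$, then $\alpha=(\frac13,\frac13,\frac13)$ and $v=\sqrt{2\rho_0}$.
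\end{thm}

\begin{cor}[The conjecture of Marsan and Sablik]
Under uniform noise, the only stochastically stable measure of $F$ is $\pi=\frac13(\delta_0+\delta_1+\delta_2)$. Moreover $\|\pi_\eps-\pi\|_{\{0,1\}}\ge(1+o(1))\sqrt{2\eps/3}$.
\end{cor}

For comparison, the distance to the limit is $O(\eps)$ for the nilpotent and the one-dimensional spreading CA of \cite{MS24}.

\begin{thm}[Dependence on the bias]\label{thm:bias}
The map $q\mapsto\alpha(q)$ is a continuous surjection of the set of positive probability vectors onto itself. With $r_a=(\min_c q_c)/q_{a+1}$,
\[
\alpha_a(q)\le\exp\bigl(-\tfrac12r_a^{-1/2}\bigr)+3\sqrt2\,r_a^{1/4}.
\]
\end{thm}

So if the noise produces one colour much more rarely than the two others, the prey of that colour takes almost all the mass.

\subsection{Heights and marks}

Let $g(a,b)\in\{-1,0,1\}$ be congruent to $b-a$. A \emph{lift} of $x\in\A^\Z$ is a function $h:\Z\to\Z$ with $h\equiv x \pmod 3$ and $h(i+1)-h(i)=g(x_i,x_{i+1})$. If $h$ lifts $x$, then $i\mapsto\max_{|j-i|\le1}h(j)$ lifts $Fx$. A \emph{step} of $x$ is an edge $(i,i+1)$ with $x_i\neq x_{i+1}$. The map $F$ changes the lower endpoint of every step.

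We realize the noise by independent \emph{marks}. For each $c$, the point $(i,t)\in\Z^2$ carries an \emph{up mark} of colour $c$ with probability $\Theta_\eps(c-1,c)$ and a \emph{down mark} of colour $c$ with probability $\Theta_\eps(c+1,c)$. These six possibilities are exclusive, and otherwise the point is unmarked. The up mark turns $c-1$ into $c$, the down mark turns $c+1$ into $c$, and each leaves the other colours unchanged.

A \emph{trajectory} is a process $(X^t)$ in which $X^t$ is obtained from $Y^t=FX^{t-1}$ by applying the marks of time $t$. These marks are independent of the $\sigma$-algebra $\F_{t-1}$ generated by earlier marks and configurations. Every invariant measure gives a stationary trajectory indexed by $t\in\Z$.

An up mark of colour $c$ acts on heights by
\[
f_c(k)=\begin{cases}k+1&\text{if }k+1\equiv c\pmod 3,\\ k&\text{otherwise.}\end{cases}
\]
A word $c_1\dots c_n$ is \emph{cyclic} if $c_{j+1}=c_j+1$ for all $j$.

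\begin{lem}\label{lem:word}
Let $\Phi=f_{c_n}\circ\dots\circ f_{c_1}$, and let $L$ be the length of the longest cyclic subsequence of $c_1\dots c_n$. Then $\Phi$ is nondecreasing, and for $k\in\Z$ and $m\ge0$,
\[
\Phi(k+3)=\Phi(k)+3,\qquad \Phi(k+m)\le\Phi(k)+m+2,\qquad L-2\le\Phi(k)-k\le L .
\]
\end{lem}

\begin{proof}
Each $f_c$ is nondecreasing and commutes with adding $3$, which gives the first two relations. The letters that increase the height form a cyclic subsequence, so $\Phi(k)-k\le L$. Deleting letters can only decrease $\Phi$. In a cyclic word of length at least three, one of the first three letters is congruent to $k+1$, and from that letter on each one increases the height.
\end{proof}

\section{Cyclic growth in the plane}\label{sec:plane}

For $p=(x,t)$ and $p'=(x',t')$ in $\R^2$, write $p\prec p'$ if $|x'-x|<t'-t$. In that case let $\langle p,p'\rangle=\{y:p\prec y\prec p'\}$, which we call a \emph{diamond}, and let $\sigma(p,p')=\sqrt{(t'-t)^2-(x'-x)^2}$.

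Let $\omega$ be the union of three independent Poisson processes on $\R^2$, with intensity $\rho_c$ for the points of colour $c$. The order $\prec$ and the law of $\omega$ are preserved by translations and by the boosts
\[
(x,t)\mapsto(x\cosh\theta+t\sinh\theta,\ t\cosh\theta+x\sinh\theta).
\]
A \emph{cyclic chain} is a $\prec$-increasing sequence of points of $\omega$ whose colours form a cyclic word. Let $L(p,p')$ be the largest length of a cyclic chain in $\langle p,p'\rangle$. The following lemma defines the constant of Theorem \ref{thm:main}. It is proved in Appendix \ref{app}.

\begin{lem}[Shape theorem]\label{lem:shape}
There is $v=v(\rho)>0$ such that almost surely
\[
\sup\bigl\{|L(p,p')-v\,\sigma(p,p')|:\ p\prec p',\ |p|,|p'|\le n\bigr\}=o(n).
\]
One has $v\le3\sqrt{2\min_c\rho_c}$, and $v=\sqrt{2\rho_0}$ if the three rates are equal.
\end{lem}

Put $f_p=f_c$ if $p$ is a point of $\omega$ of colour $c$, and $f_p=\mathrm{id}$ if $p\notin\omega$.

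\begin{defn}
A \emph{solution} for $\omega$ is a function $h:\R^2\to\Z$ such that, for every $p$, the maximum $h^-(p)=\max\{h(z):z\in\omega,\ z\prec p\}$ exists and $h(p)=f_p(h^-(p))$. It has \emph{slope} $\theta\in\R$ if
\[
h(x,t)=v(t\cosh\theta+x\sinh\theta)+o(|x|+|t|)\quad\text{as }|x|+|t|\to\infty,
\]
and it is \emph{flat} if it has slope $0$.
\end{defn}

A solution satisfies $h(p)\ge f_p(h(y))$ whenever $y\prec p$. If $h$ is a solution, so is $h+3$.

\begin{thm}[Uniqueness of the colour]\label{thm:unique}
For each $p\in\R^2$, almost surely all flat solutions have the same value modulo $3$ at $p$.
\end{thm}

A solution is determined by its values on the countable set $\omega$. The events below that assert the existence of solutions with given properties are therefore analytic sets, and they are measurable for the completed measures.

\subsection{Geodesics and ordering}

Let $h$ be a solution with slope $\theta$. A \emph{geodesic of $h$ from $p$} is a chain $\dots\prec z_{k-1}\prec z_k\prec\dots\prec z_{h(p)}\preceq p$ of points of $\omega$ such that $h(z_k)=k$ and $z_k$ has colour $k\bmod3$.

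Geodesics exist. Indeed, the set $\{z\in\omega:z\preceq p,\ h(z)=h(p)\}$ is nonempty, and it is finite because $h$ tends to $-\infty$ in the past of $p$. A minimal element $z$ has $h^-(z)=h(z)-1$, so its colour is $h(z)\bmod 3$. One then repeats from a point where $h^-(z)$ is attained.

The \emph{diamonds of the geodesic} are the sets $\langle z_k,z_{k+1}\rangle$, together with $\langle z_{h(p)},p\rangle$ if $z_{h(p)}\neq p$. On the diamond with lower corner $z_k$ we have $h=k$. Applying the maps $f_{z_j}$ along the geodesic gives the following property, for every solution $\tilde h$ and every $y$ on the geodesic or in one of its diamonds:
\begin{equation}\label{eq:follow}
\tilde h(y)\ge h(y)\quad\Longrightarrow\quad\tilde h(p)\ge h(p).
\end{equation}

Geodesics have a direction. Write $z_k=(x_k,t_k)$. We have $h(p)-h(z_k)-1\le L(z_k,p)$. By Lemma \ref{lem:shape}, every limit point $u$ of $x_k/|t_k|$ as $k\to-\infty$ satisfies $\cosh\theta-u\sinh\theta\le\sqrt{1-u^2}$. By the equality case of the Cauchy--Schwarz inequality,
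\begin{equation}\label{eq:direction}
x_k/|t_k|\longrightarrow\tanh\theta .
\end{equation}

\begin{lem}\label{lem:order}
Almost surely, any two flat solutions $h_1,h_2$ are comparable: $h_1\le h_2$ or $h_2\le h_1$.
\end{lem}

\begin{proof}
Let $h$ and $\tilde h$ have slopes $\theta<\tilde\theta$, and let $p$ lie to the left of $p'$ on a horizontal line. We first show that
\begin{equation}\label{eq:cross}
\tilde h(p)>h(p)\quad\text{and}\quad\tilde h(p')<h(p')
\end{equation}
cannot both hold. Take a geodesic of $\tilde h$ from $p$ and a geodesic of $h$ from $p'$, and interpolate them linearly. By \eqref{eq:follow} and \eqref{eq:cross}, we would have $\tilde h>h$ on the first line and $\tilde h<h$ on the second. But the two lines meet by \eqref{eq:direction}.

Call $\theta$ \emph{bad} if there are two incomparable solutions of slope $\theta$. By \eqref{eq:follow}, each of them exceeds the other on all the diamonds of some geodesic. Hence we can name them $h_1,h_2$ and find rational points $p$ to the left of $p'$, on one horizontal line, with $h_2(p)>h_1(p)$ and $h_2(p')<h_1(p')$. Attach to $\theta$ these two points and these four values. Two bad slopes $\theta<\tilde\theta$ cannot have the same data, since the solution $h_1$ for $\theta$ and the solution $h_2$ for $\tilde\theta$ would satisfy \eqref{eq:cross}.

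So almost surely there are only countably many bad slopes. By boost invariance, $\PP(\theta\text{ is bad})$ does not depend on $\theta$. By Fubini's theorem it is zero.
\end{proof}

\subsection{Room along a geodesic}

In the coordinates $(t+x,t-x)$, the order $\prec$ is the strict coordinatewise order and diamonds are open rectangles. Fix $\zeta>0$. In these coordinates, a \emph{square of level $N$} is a set
\[
\bigl(-(i+1)\zeta,-i\zeta\bigr)\times\bigl(-(j+1)\zeta,-j\zeta\bigr),\qquad i,j\ge0,\quad i+j=N .
\]
A chain meets at most one square of each level.

\begin{lem}\label{lem:room}
If $\zeta$ is small enough, then almost surely the following holds for every geodesic from the origin of every flat solution. The set of $N$ such that one of its diamonds contains a square of level $N$ has lower density at least $v\zeta/8$.
\end{lem}

\begin{proof}
Call a diamond \emph{thin} if it has a side shorter than $2\zeta$ in the new coordinates. A diamond that is not thin contains a square. Consider the chains $0=y_0\succ y_1\succ\dots\succ y_n$, with $y_1,\dots,y_n\in\omega$, such that $y_n$ has time at least $-2n/v$ and at least $n/2$ of the diamonds $\langle y_i,y_{i-1}\rangle$ are thin. Their side lengths $u_i,w_i$ satisfy $\sum(u_i+w_i)\le4n/v$. The integral of $e^{-u-w}$ is $1$ over the positive quadrant, and at most $4\zeta$ over the thin pairs $(u,w)$. So for $\zeta<1/4$ the expected number of these chains is at most
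\[
\bigl(\tfrac12\textstyle\sum_c\rho_c\bigr)^n\,e^{4n/v}\,2^n\,(4\zeta)^{n/2}.
\]
For small $\zeta$ this is summable, so almost surely there is no such chain for large $n$.

The $n$-th point of a geodesic of a flat solution has time $-(1+o(1))n/v$. So for large $n$, at least $n/2$ of its first $n$ diamonds contain a square. These squares have distinct levels, all smaller than $4n/(v\zeta)$.
\end{proof}

\subsection{Proof of the theorem}

We insert a long cyclic chain in a square. By Lemma \ref{lem:order} it attracts the geodesics of all flat solutions at once, and this forces their colours to agree.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We may take $p=0$. Let $E$ be the event that two flat solutions differ modulo $3$ at $0$.

\emph{Step 1: emptying a square.} Let $Q$ be a square and let $T$ be a time below it. To a solution $h$ for $\omega$ we associate the solution $h^Q$ for $\omega\setminus Q$ that equals $h$ up to time $T$. It is defined by induction, since the past of any point contains finitely many points of $\omega$ later than $T$. Explicitly, for $y$ later than $T$, the value $h^Q(y)$ is the maximum of $f_{y_n}\circ\dots\circ f_{y_1}(h(y_0))$ over the chains $y_0\prec\dots\prec y_n\preceq y$ of $\omega\setminus Q$ in which $y_0$ is the only point of time at most $T$. The same formula with $\omega$ gives $h(y)$.

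The map $h\mapsto h^Q$ is a bijection between solutions. It commutes with adding $3$, and both it and its inverse preserve the order. The points of a chain that lie in $Q$ are consecutive, so Lemma \ref{lem:word} gives $0\le h-h^Q\le|\omega\cap Q|+2$. In particular flatness is preserved. For the same reason,
\begin{equation}\label{eq:loss}
h(0)-h^Q(0)\le n+2\quad\text{if some geodesic of $h$ from $0$ has $n$ points in $Q$.}
\end{equation}
A geodesic of $h$ from $0$ that avoids $Q$ is also a geodesic of $h^Q$.

\emph{Step 2: two events.} Let $B_Q$ be the event that the flat solutions for $\omega\setminus Q$ are pairwise comparable, and that one of them has a geodesic from $0$ with $Q$ inside one of its diamonds. It depends only on $\omega\setminus Q$. Let $B_N$ be the union of the $B_Q$ over the squares of level $N$. The law of $\omega\setminus Q$ is absolutely continuous with respect to that of $\omega$. So Lemmas \ref{lem:order} and \ref{lem:room} and Step 1 give
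\begin{equation}\label{eq:density}
\liminf_{n\to\infty}\frac1n\sum_{N<n}\mathbf 1_{B_N}\ge\frac{v\zeta}8\quad\text{almost surely on }E .
\end{equation}
Let $C_Q$ be the event that $\omega\cap Q$ is a cyclic chain of exactly $20$ points. Its probability $\beta>0$ does not depend on $Q$.

\emph{Step 3: the colours agree on $B_Q\cap C_Q$.} Let $h_0^Q$ be the solution given by $B_Q$, and let $h_0$ be the corresponding solution for $\omega$. Insert the $20$ points in the geodesic of $h_0^Q$. By Lemma \ref{lem:word} they raise the height by at least $18$. As $18$ is a multiple of $3$, this gain is carried to the origin: $h_0(0)\ge h_0^Q(0)+18$.

Let $h$ be any flat solution for $\omega$. By comparability, after adding a multiple of $3$ we have $h_0^Q\le h^Q\le h_0^Q+3$. Then $h\ge h_0$, so $h(0)-h^Q(0)\ge15$. By \eqref{eq:loss}, every geodesic of $h$ from $0$ contains at least $13$ of the $20$ points.

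Thus geodesics from $0$ of any two flat solutions share a point $z$. Both solutions are congruent at $z$ to the colour of $z$. After adding a multiple of $3$ to one of them they agree at $z$, and then at $0$ by \eqref{eq:follow}. So $B_Q\cap C_Q$ is disjoint from $E$. Moreover, the events $B_Q\cap C_Q$ of a given level are pairwise disjoint, since a geodesic meets at most one square of that level.

\emph{Step 4: conclusion.} Let $K$ be an event that depends on $\omega$ in a bounded set. For large $N$, summing over the squares of level $N$,
\[
\PP(K\setminus E)\ge\sum_Q\PP(K\cap B_Q\cap C_Q)=\beta\sum_Q\PP(K\cap B_Q)\ge\beta\,\PP(K\cap B_N).
\]
Average over $N$ and use \eqref{eq:density} with Fatou's lemma. This gives $\PP(K\setminus E)\ge\frac{\beta v\zeta}8\PP(K\cap E)$. We can choose $K$ with $\PP(K\triangle E)$ arbitrarily small, so $\PP(E)=0$.
\end{proof}

\section{The speed of the noisy automaton}\label{sec:speed}

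We return to a family $(F_\eps)$ with rates $\rho$. Let $J=J_\eps$ be the supremum of $\mu\bigl((Fx)_0\ne x_0\bigr)$ over all $F_\eps$-invariant measures $\mu$.

\begin{thm}[Speed bound]\label{thm:speed}
One has $J\le(v+o(1))\sqrt\eps$.
\end{thm}

Fix a stationary trajectory. Throughout the section $\eps$ is small, and the constants $C$ and the error terms do not depend on the trajectory. A shift of an invariant measure is invariant, so for every edge $e$,
\begin{equation}\label{eq:steps}
\PP(e\text{ is a step of }X^t)\le2J,\qquad\PP(e\text{ is a step of }Y^t)\le3J .
\end{equation}
The second bound holds because a step of $Y^t$ survives the noise with probability $1-O(\eps)$.

\subsection{Vortices}

Put $d_i^t=g(Y_i^t,X_i^t)$. For $e=(i,i+1)$ let
\[
V_e^t=g(X_i^t,X_{i+1}^t)-g(Y_i^t,Y_{i+1}^t)-d_{i+1}^t+d_i^t\ \in\{-3,0,3\}.
\]
We call $(e,t)$ a \emph{vortex} if $V_e^t\ne0$. This requires a mark at an endpoint of $e$, and at both endpoints if $e$ is not a step of $Y^t$. Hence
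\begin{equation}\label{eq:b}
b_e^t:=\PP(V_e^t\ne0\mid\F_{t-1})\le C\eps\,\mathbf 1\{e\text{ is a step of }Y^t\}+C\eps^2 .
\end{equation}
Given $\F_{t-1}$, the variables $V^t_{(i,i+1)}$ with $i$ of a fixed parity are independent.

\begin{lem}[Linear damping]\label{lem:damping}
There are $\kappa\in[\eps/C,C\eps]$ and $\psi:\A\to[-C\eps,C\eps]$ such that
\[
\E[V_e^t\mid\F_{t-1}]=-\kappa\,g(Y_i^t,Y_{i+1}^t)+\psi(Y_{i+1}^t)-\psi(Y_i^t).
\]
\end{lem}

\begin{proof}
The left side is $m(Y_i^t,Y_{i+1}^t)$ for an antisymmetric function $m=O(\eps)$. Put $\kappa=-\frac13\sum_am(a,a+1)$. Then $m+\kappa g$ is antisymmetric and sums to zero around the cycle $0,1,2$, so it has the form $\psi(b)-\psi(a)$. If exactly one endpoint of a step $(a,a+1)$ changes, then $V=-3$ when the new colour is $a+2$, and $V=0$ otherwise. Therefore $\kappa=\sum_{a\ne b}\Theta_\eps(a,b)+O(\eps^2)$.
\end{proof}

Let $W_t(j)$ be the sum of the $V_e^t$ over the edges between $0$ and $j$, with a minus sign if $j<0$. Put $\overline W_t(j)=W_t(j)-\E[W_t(j)\mid\F_{t-1}]$. Choose lifts $H(\cdot,t)$ of $X^t$ so that $H(0,0)\in\{0,1,2\}$ and
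\begin{equation}\label{eq:H}
H(i,t)=\max_{|j-i|\le1}H(j,t-1)+d_i^t+W_t(i)
\end{equation}
holds for $i=0$. By the definition of $V$, it then holds for all $i$.

A \emph{path} is a sequence of cells $(\gamma_t)$ with $|\gamma_t-\gamma_{t-1}|\le1$. Its \emph{gain} at time $t$ is
\[
\Delta_t(\gamma)=\max_{|j-\gamma_t|\le1}H(j,t-1)-H(\gamma_{t-1},t-1)+d^t_{\gamma_t},
\]
so that
\begin{equation}\label{eq:gain}
H(\gamma_t,t)-H(\gamma_{t-1},t-1)=\Delta_t(\gamma)+W_t(\gamma_t).
\end{equation}
Let $\mathbf 0$ be the constant path at cell $0$. Set
\[
\lambda=1-\kappa,\qquad s=\lceil\eps^{-3/5}\rceil,\qquad\tau=s\,\lceil\eps^{-2/5}\log^2\eps\rceil .
\]
For a path $(\gamma_t)_{0\le t\le\tau}$ with $\gamma_\tau=0$, define
\[
G(\gamma)=\sum_{t=1}^\tau\lambda^{\tau-t}\Delta_t(\gamma),\qquad M(\gamma)=\sum_{t=1}^\tau\lambda^{\tau-t}\,\overline W_t(\gamma_t).
\]
The next lemma says that the discounted gain $G$ does not depend on the path, up to the fluctuation term $M$.

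\begin{lem}\label{lem:identity}
Simultaneously for all such paths, $G(\mathbf 0)=G(\gamma)+M(\gamma)+O(1)$.
\end{lem}

\begin{proof}
Let $D_t=H(\gamma_t,t)-H(0,t)$. The height difference between the cells $\gamma_t$ and $0$ in a lift of $Y^t$ is within $2$ of $D_{t-1}$. Summing Lemma \ref{lem:damping} over the edges between these cells gives $W_t(\gamma_t)=\overline W_t(\gamma_t)-\kappa D_{t-1}+O(\eps)$. By \eqref{eq:gain},
\[
D_t=\lambda D_{t-1}+\Delta_t(\gamma)-\Delta_t(\mathbf 0)+\overline W_t(\gamma_t)+O(\eps).
\]
Multiply by $\lambda^{\tau-t}$ and sum. We conclude since $D_\tau=0$ and $\lambda^\tau|D_0|\le\lambda^\tau\tau=o(1)$.
\end{proof}

\subsection{Block estimates}

A \emph{lozenge} $\Lambda$ is the set of space-time points visited by the paths from $(i,ks)$ to $(i',(k+1)s)$, for given $|i|,|i'|\le\tau$ with $|i-i'|\le s$ and $0\le k<\tau/s$. It involves at most $s+1$ cells, and its horizontal and vertical sections are intervals. An edge at time $t$ belongs to $\Lambda$ if both endpoints do. Let $N(\Lambda)$ be the number of marks in $\Lambda$, let $n(\Lambda)$ be the number of vortices, and let $b(\Lambda)$ be the sum of the $b_e^t$ over its edges.

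\begin{lem}\label{lem:good}
Fix $\eta>0$. On an event $\Omega$ of probability $1-o(\eps)$, every lozenge satisfies:
\begin{enumerate}
\item[(a)] $N(\Lambda)\le C\eps s^2$;
\item[(b)] $n(\Lambda)\le2b(\Lambda)+2\log^2\eps$;
\item[(c)] along any path in $\Lambda$, the colours of the up marks have no cyclic subsequence longer than $(v+\eta)\sqrt\eps\,s$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of lozenges is polynomial in $1/\eps$. So it is enough to show that, for one lozenge, each property fails with probability smaller than any power of $\eps$.

For (a), use Chernoff's bound and $\eps s^2\ge\eps^{-1/5}$. For (b), let $n'$ and $b'$ be the contributions of the edges of one parity. Conditioning on successive times gives $\E\exp(n'-2b')\le1$, and Markov's inequality applies.

For (c), fix a small $\eta'>0$ and take a coloured Poisson process with intensities $(1+\eta')\eps\rho_c$. Couple it with the marks so that the unit square centred at each up mark contains a Poisson point of the same colour. Two up marks on one path give $\prec$-ordered Poisson points, unless their difference $(i,t)$ satisfies $0\le|t|-|i|\le2$. The expected number of such pairs in $\Lambda$ is $O(\eps^2s^3)=o(1)$. All these Poisson points lie in a diamond with $\sigma\le s+4$.

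Since $\sqrt\eps\,s\ge\eps^{-1/10}$, Lemma \ref{lem:shape} and scaling show that the maximal length in (c) has median at most $(v\sqrt{1+\eta'}+o(1))\sqrt\eps\,s$. Talagrand's inequality \eqref{eq:tal} then bounds the probability of failure by $4\exp(-c\,\eps^{-1/10})$, with $c=c(\eta)>0$.
\end{proof}

Define a random path $\gamma^*$ backwards in time. Put $\gamma^*_\tau=0$, and let $\gamma^*_{t-1}$ maximize $H(\cdot,t-1)$ among the cells within distance $1$ of $\gamma^*_t$. Then
\begin{equation}\label{eq:star}
\Delta_t(\gamma^*)=d^t_{\gamma^*_t},\qquad Y^t_{\gamma^*_t}=X^{t-1}_{\gamma^*_{t-1}}.
\end{equation}
This path depends on the future, so we compare it with a small family of deterministic paths. For each possible list of positions at the times $0,s,2s,\dots,\tau$, ending at cell $0$, fix one \emph{reference path} with these positions. There are at most $(2s+1)^{\tau/s}$ reference paths. Let $\hat\gamma$ be the one that agrees with $\gamma^*$ at these times.

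\begin{lem}\label{lem:replace}
On $\Omega$, one has $|M(\gamma^*)-M(\hat\gamma)|=o(\eps^{-1/2})$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the lozenge between the positions of $\gamma^*$ at times $ks$ and $(k+1)s$, and write $N=N(\Lambda)$. We show that $\Lambda$ contains few steps.

By \eqref{eq:star}, the total gain of $\gamma^*$ across $\Lambda$ is at most $N$. Also $n(\Lambda)\le2N$. By \eqref{eq:gain}, any path with the same endpoints has total gain at most $N+3n(\Lambda)\le7N$. Given a cell $i$, take such a path that stays at $i$ for as long as $i$ belongs to $\Lambda$. Its gains are nonnegative, apart from the terms $d$, which total at least $-N$. While it stays at $i$, it gains one unit each time $F$ changes that cell. So there are at most $8N+1$ times $t$ with $(i,t)\in\Lambda$ and $(FX^t)_i\ne X_i^t$.

Since $F$ changes an endpoint of every step, $X$ has at most $2(s+1)(8N+1)$ steps in $\Lambda$. The process $Y$ has at most $2N$ more. By (a) and \eqref{eq:b}, we get $b(\Lambda)\le C\eps^2s^3=o(1)$. By (b), this block contributes at most $3n(\Lambda)+3b(\Lambda)\le C\log^2\eps$ to $|M(\gamma^*)-M(\hat\gamma)|$. The sum over the $\tau/s$ blocks is $O(\eps^{-2/5}\log^4\eps)$.
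\end{proof}

\begin{lem}\label{lem:max}
Let $M^*$ be the maximum of $|M(\gamma)|$ over the reference paths. Then $\E M^*=o(\eps^{-1/2})+o(J/\eps)$.
\end{lem}

\begin{proof}
Let $S$ be the sum of the $b_e^t$ over the edges of $[-\tau,\tau]$ and the times $1\le t\le\tau$. By \eqref{eq:steps} and \eqref{eq:b}, we have $\E S\le C\tau^2(\eps J+\eps^2)$.

For a fixed path, $M(\gamma)$ is a linear combination of the variables $\overline V_e^t=V_e^t-\E[V_e^t\mid\F_{t-1}]$ with deterministic coefficients in $[-1,1]$. Let $M'(\gamma)$ be the part that comes from the edges of one parity. For $|u|\le1$ we have $\E[\exp(u\overline V_e^t)\mid\F_{t-1}]\le\exp(Cu^2b_e^t)$, and hence $\E\exp(uM'(\gamma)-Cu^2S)\le1$. Sum over the reference paths and the two signs of $u$, and apply Jensen's inequality. For $0<u\le1$ this yields
\[
\E M^*\le\frac{C\tau\log s}{us}+Cu\,\E S .
\]
With $u=\eps^{1/20}$, the first term is $O(\eps^{-9/20}|\log\eps|^3)$ and the second is $O\bigl(\eps^{1/20}(J/\eps+1)\log^4\eps\bigr)$.
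\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
By \eqref{eq:star}, the colour along $\gamma^*$ changes only through the marks on $\gamma^*$. Lift this colour to an integer whose increments are the gains. An up mark acts on this integer by $f_c$, and a down mark cannot increase it. By Lemma \ref{lem:word} and (c), on $\Omega$ the total gain of $\gamma^*$ in each block is at most $(v+\eta)\sqrt\eps\,s$.

Within a block the weights $\lambda^{\tau-t}$ vary by a factor $1+O(\eps s)$, and the absolute values of the gains sum to at most $C\eps s^2$. So on $\Omega$,
\[
G(\gamma^*)\le\frac{(v+\eta)\sqrt\eps\,s+C\eps^2s^3}{1-\lambda^s}=\frac{(v+\eta+o(1))\sqrt\eps}\kappa .
\]
Off $\Omega$ we use $G(\mathbf 0)\le2\tau$. Lemmas \ref{lem:identity}, \ref{lem:replace} and \ref{lem:max} now give
\[
\kappa\,\E G(\mathbf 0)\le(v+\eta+o(1))\sqrt\eps+o(J).
\]
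By stationarity, the left side equals $(1-\lambda^\tau)\bigl(\PP((FX^0)_0\ne X_0^0)+O(\eps)\bigr)$. Taking the supremum over stationary trajectories gives $(1-o(1))J\le(v+\eta+o(1))\sqrt\eps$. Finally, $\eta$ is arbitrary.
\end{proof}

\section{The scaling limit}\label{sec:limit}

Let $\ell=\lfloor\eps^{-1/2}\rfloor$. For $p=(x,t)$ put $[p]=(\lfloor\ell x\rfloor,\lfloor\ell t\rfloor)$, and let $X[p]$ be the colour of a trajectory at this space-time point.

\begin{thm}[Scaling limit]\label{thm:limit}
Almost surely a flat solution exists. Let $\xi(p)\in\A$ be the common residue at $p$ of the flat solutions, which is a function of $\omega$ by Theorem \ref{thm:unique}. Let $(F_\eps)$ have rates $\rho$.
\begin{enumerate}
\item For any stationary trajectories $X$ of $F_\eps$, the finite-dimensional distributions of $(X[p])_{p\in\R^2}$ converge to those of $\xi$.
\item For any two stationary trajectories $X,\tilde X$ driven by the same marks, $\PP(X_0^0\ne\tilde X_0^0)\to0$.
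\end{enumerate}
\end{thm}

\subsection{Minimal speed forces flatness}

\begin{lem}\label{lem:criterion}
Let $P$ be a fixed countable set with $\Z^2\subset P\subset\R^2$. Let $h:P\cup\omega\to\Z$ be a random function, possibly using extra randomness, such that:
\begin{enumerate}
\item[(i)] $h(p)\ge f_p(h(y))$ whenever $y\prec p$;
\item[(ii)] the sequence $h(0,n+1)-h(0,n)$, $n\in\Z$, is stationary with mean at most $v$;
\item[(iii)] for each $p$ and all large integers $R$, either $h(p)=f_p(h(z))$ for some $z\in\omega$ with $z\prec p$, or $h(p)\le1+\max_{j\in\Z,\,|j|\le2R}h(j,1-R)$.
\end{enumerate}
Then almost surely $h$ extends to a flat solution, and the mean in (ii) equals $v$.
\end{lem}

\begin{proof}
By (i) and Lemma \ref{lem:word},
\begin{equation}\label{eq:super}
h(p')\ge h(p)+L(p,p')-2\qquad\text{for }p\prec p'.
\end{equation}
The increments in (ii) are nonnegative. By the ergodic theorem, $h(0,n)/n$ has a limit as $n\to\pm\infty$, whose expectation is the mean in (ii). This limit is at least $v$ by \eqref{eq:super} and Lemma \ref{lem:shape}. So it equals $v$ almost surely.

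Let $p=(x,t)$, fix an integer $K\ge4$ and put $n=K\lceil|p|\rceil$. Apply \eqref{eq:super} to $(0,-n)\prec p$ and to $p\prec(0,n)$. Since $\sqrt{T^2-x^2}\ge T-x^2/T$ for $T>|x|$, we obtain $|h(p)-vt|\le2v|p|/K+o(|p|)$. As $K$ is arbitrary, $h(p)=vt+o(|p|)$.

The second alternative in (iii) therefore fails for large $R$. Together with (i), this gives $h(p)=f_p(h^-(p))$ on $P\cup\omega$. Extend $h$ to $\R^2$ by this formula. It is flat by monotonicity and comparison with nearby points of $\Z^2$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Call the box $\Box_R=[-R\ell,R\ell]^2$ \emph{clean} if, for every marked point $(i,t)$ in it, $Y_{i-1}^t=Y_i^t=Y_{i+1}^t$ and the points $(i\pm1,t)$ are unmarked. The marks of time $t$ are independent of $Y^t$. By \eqref{eq:steps} and Theorem \ref{thm:speed},
\[
\PP(\Box_R\text{ is not clean})\le CR^2\ell^2\eps(J+\eps)\longrightarrow0 .
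\]

A clean box contains no vortex. A down mark in it can only make a hole of width one, which does not change the maximum over three consecutive cells. Fill these holes by setting $H^+(i,t)=H(i,t)+\mathbf 1\{d_i^t=-1\}$. In the interior of a clean box, \eqref{eq:H} becomes
\begin{equation}\label{eq:clean}
H^+(i,t)=f\Bigl(\max_{|j-i|\le1}H^+(j,t-1)\Bigr),
\end{equation}
where $f=f_c$ at an up mark of colour $c$ and $f=\mathrm{id}$ elsewhere. At any given point, $H^+=H$ with probability $1-O(\eps)$.

If $\Box_{3R}$ is clean, the values of $H^+$ on $\Box_R$ lie between $H^+(0,-2R\ell)$ and $H^+(0,2R\ell)$. Moreover
\begin{equation}\label{eq:incr}
\E|H(0,t)-H(0,0)|\le|t|(J+C\eps)\le(v+o(1))\,|t|/\ell .
\end{equation}
Hence $\max_{\Box_R}|H^+|$ is tight for each $R$.

Place each up mark $(i,t)$ at $(i,t)/\ell$, with its colour. This point process converges in law to $\omega$. Label each of its points by its value of $H^+$. Fix a countable set $P\supset\Z^2$. By tightness, any sequence $\eps\to0$ has a subsequence along which the labelled process, the values $H^+([p])$ for $p\in P$, and the indicators that the boxes are clean converge jointly in law. By Skorokhod's theorem we may assume that they converge almost surely. The limit is a function $h:P\cup\omega\to\Z$, and we check the conditions of Lemma \ref{lem:criterion}.

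If $y\prec p$, their lattice approximations are joined by a path when $\eps$ is small, so \eqref{eq:clean} gives (i). Condition (ii) follows from stationarity, \eqref{eq:incr} and Fatou's lemma.

For (iii), start from the approximation of $p$ and follow maximizers in \eqref{eq:clean} backwards, until an earlier up mark or the time $-R\ell$ is reached. After the first move, the value of $H^+$ stays constant. One of the two outcomes occurs for infinitely many $\eps$.
\begin{itemize}
\item If an up mark is reached, then along a further subsequence it converges to some $z\in\omega\setminus\{p\}$ in the closed past cone of $p$, with $h(p)=f_p(h(z))$. Almost surely no other point of $\omega$ lies on the boundary of the cone of a point of $P\cup\omega$. So $z\prec p$.
\item If a point $(i,-R\ell)$ is reached, a path joins it to $(j\ell,(1-R)\ell)$ with $j=\lfloor i/\ell\rfloor$. For large $R$ we have $|j|\le2R$, which gives the second alternative.
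\end{itemize}

So $h$ is a flat solution, and $h(p)\equiv\xi(p)$ for $p\in P$. The law of these residues does not depend on the subsequence, which proves (1). For (2), take a joint subsequential limit for the two trajectories. It consists of two flat solutions for the same $\omega$, and Theorem \ref{thm:unique} applies.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\alpha_a=\PP(\xi(0)=a)$. The diamonds of a geodesic are open and carry all three residues, so almost surely $\xi$ takes every value at some rational point. By translation invariance, $\alpha_a>0$. If the rates are equal, adding $1$ to all colours preserves the law of $\omega$ and adds $1$ to the solutions. Then $\alpha$ is uniform, and $v=\sqrt{2\rho_0}$ by Lemma \ref{lem:shape}.

(1) By Theorem \ref{thm:limit}, $\pi_\eps(x_0=a)\to\alpha_a$. By \eqref{eq:steps} and Theorem \ref{thm:speed}, any fixed window is monochromatic with probability tending to $1$.

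(2) Up to $O(\eps)$, we must estimate the probability that $e=(0,1)$ is a step of $Y^t$. Put
\[
m_t=\max\bigl(H(0,t),H(1,t)\bigr),\qquad I_t=\max_{-1\le j\le2}H(j,t-1)-m_{t-1}\in\{0,1\}.
\]
We have $m_t-m_{t-1}=I_t$ unless $(0,t)$ or $(1,t)$ is marked. Also $m_t-H(0,t)$ is bounded and stationary. Hence $\E I_t\le J+C\eps$. If $e$ is a step of $Y^t$ then $I_t=1$, so Theorem \ref{thm:speed} gives the upper bound.

For the lower bound, work along a subsequence with a limit $h$ as in the proof of Theorem \ref{thm:limit}. Call $t$ \emph{exceptional} if $I_t=1$ but $e$ is not a step of $Y^t$. At such a time, $H(\cdot,t-1)$ takes values $k,k-1,k-1,k$ on the cells $-1,0,1,2$. We claim that with probability tending to $1$ no $t\in[1,\ell]$ is exceptional.

Assume that $\Box_{3R}$ is clean, that these four cells are unmarked during $[0,\ell]$, and that $H^+(j\ell,(1-R)\ell)<H^+(0,0)$ for all $|j|\le2R$. Since $h$ is flat, the probability of this tends to $1$ as $\eps\to0$ and then $R\to\infty$. At an exceptional time, follow maximizers backwards from $(-1,t-1)$ and from $(2,t-1)$. We reach up marks $(i,r)$ and $(i',r')$ in $\Box_{2R}$, both of height $k$. No path joins the first to $(0,t-1)$ or the second to $(1,t-1)$, because the height there is $k-1$. This forces $i\le-1$, $i'\ge2$, $r-i=t$ and $r'+i'=t+1$. The expected number of pairs of distinct marks in $\Box_{2R}$ with $r'+i'=r-i+1$ is $O(R^3\ell^3\eps^2)=o(1)$. The claim follows.

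So with probability tending to $1$, the number of $t\in[1,\ell]$ for which $e$ is a step of $Y^t$ equals $m_\ell-m_0$. By \eqref{eq:steps}, this in turn equals $H(0,\ell)-H(0,0)$ with probability tending to $1$. The limit in law is $h(0,1)-h(0,0)$, which has mean $v$ by Lemma \ref{lem:criterion}. Fatou's lemma gives $\liminf\ell\,\PP(e\text{ is a step of }Y^t)\ge v$.

(3) Two trajectories driven by the same marks form a Feller chain on a compact space. Let $\beta_\eps$ be the supremum, over its invariant laws and over cells, of the probability that the two colours differ at that cell. By Theorem \ref{thm:limit}(2) and translation, $\beta_\eps\to0$. Start the chain from $\mu\otimes\pi_\eps$. Every limit point of the Ces\`aro means of its laws is invariant, so
\[
\limsup_{n\to\infty}\frac1n\sum_{t<n}\|F_\eps^t\mu-\pi_\eps\|_U\le|U|\,\beta_\eps .
\]
We conclude by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
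\emph{Continuity.} Let $q^n\to q$. By Theorem \ref{thm:main}, we can choose $\eps_n\downarrow0$ and invariant measures $\mu_n$ for the noise of bias $q^n$ and size $\eps_n$, such that $|\mu_n(x_0=a)-\alpha_a(q^n)|\le1/n$ for all $a$. This sequence of noises has rates $q$, so $\mu_n(x_0=a)\to\alpha_a(q)$. Hence $\alpha(q^n)\to\alpha(q)$.

\emph{The bound.} Fix $T>0$, and take a limit solution $h$ as in the proof of Theorem \ref{thm:limit} with $(0,T)\in P$. By \eqref{eq:incr}, we have $\PP(h(0,T)>h(0,0))\le vT$. If $\xi(0)=a$ and the diamond $\langle0,(0,T)\rangle$ contains a point of colour $a+1$, then $h(0,T)>h(0,0)$. This diamond has area $T^2/2$, so
\[
\alpha_a\le e^{-q_{a+1}T^2/2}+vT .
\]
Take $T=(q_{a+1}\min_cq_c)^{-1/4}$ and use the bound on $v$ from Lemma \ref{lem:shape}.

\emph{Surjectivity.} Parametrize $q$ by the probability vector $w$ with $w_a$ proportional to $1/q_{a+1}$. Then $r_a\le3w_a$. Let $\alpha^*$ be a positive probability vector. By the bound, there is $\eta\in(0,\frac13)$ such that $\alpha_a<\alpha_a^*$ whenever $w_a=\eta$. The three closed sets $\{\alpha_a\ge\alpha_a^*\}$ cover the triangle $\{w:\min_aw_a\ge\eta\}$, and the set of index $a$ misses the side $w_a=\eta$. By the Knaster--Kuratowski--Mazurkiewicz lemma they have a common point. At this point $\alpha=\alpha^*$.
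\end{proof}

\section{Remaining questions}

\begin{itemize}
\item We do not prove that $F_\eps$ is ergodic for a fixed small $\eps$. Theorem \ref{thm:limit} shows only that two stationary trajectories with the same errors rarely disagree. Lemma \ref{lem:damping} suggests ergodicity, with a relaxation time of order $1/\eps$.
\item The proof of Lemma \ref{lem:damping} uses the zero range of the noise. If the error probabilities depend on the neighbours, a nonzero slope might be selected. Boost invariance suggests that the zero-noise limit would still be $\sum_a\alpha_a(\rho)\delta_a$, where $\rho$ gives the rates in monochromatic neighbourhoods.
\item Are there formulas for $v(\rho)$ and $\alpha(\rho)$ when the rates differ? Is $q\mapsto\alpha(q)$ injective?
\item With four or more colours the automaton is no longer a maximum rule on heights, and our method does not apply. What is the zero-noise limit then?
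\end{itemize}

\appendix

\section{Proof of the shape theorem}\label{app}

We use two classical results.

The first is the solution of Ulam's problem \cite{LS77,VK77}. If a homogeneous Poisson process has on average $n$ points in a diamond, then the length of its longest chain there, divided by $\sqrt n$, tends to $2$ in $L^1$.

The second is Talagrand's inequality \cite[Theorem 4.1.1 and Section 7.1]{Tal95}, in its usual form for certifiable functions. Let $Z\ge0$ be an integer-valued function of finitely many independent variables. Suppose that changing one variable changes $Z$ by at most $3$, and that whenever $Z\ge k$ there are $k$ variables whose values force $Z\ge k$. If $m$ is a median of $Z$, then for an absolute constant $c>0$ and all $u\ge1$,
\begin{equation}\label{eq:tal}
\PP(|Z-m|\ge u)\le4\exp\Bigl(-\frac{c\,u^2}{m+u}\Bigr).
\end{equation}
This applies to the longest cyclic chain of independent marks in a finite ordered set, because deleting three consecutive points of a cyclic chain leaves a cyclic chain. By discretization it applies to $L(p,p')$.

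\begin{proof}[Proof of Lemma \ref{lem:shape}]
Put $L_t=L(0,(0,t))$. By translation and boost invariance, $L(p,p')$ has the law of $L_{\sigma(p,p')}$.

If $p\prec p'\prec p''$, cyclic chains in $\langle p,p'\rangle$ and $\langle p',p''\rangle$ can be concatenated after deleting at most two points. So $L-2$ is superadditive. By Kingman's theorem, $L_t/t$ converges to the constant $v=\sup_t(\E L_t-2)/t$. This is positive because $\E L_t\to\infty$. A cyclic chain of length $k$ has at least $(k-2)/3$ points of each colour, and the diamond has area $t^2/2$. So $v\le3\sqrt{2\rho_c}$ for every $c$.

It follows that the median of $L(p,p')$ is $v\sigma(p,p')+o(n)$, uniformly for $|p|,|p'|\le n$. By \eqref{eq:tal} and the Borel--Cantelli lemma, the claimed estimate holds over pairs of points of $\Z^2$. Any diamond lies in one with integer corners at bounded distance from its own. It also contains such a diamond, unless $\sigma=O(\sqrt n)$. Moving the corners by a bounded amount changes $\sigma$ by $O(\sqrt n)$. So the estimate extends to all pairs.

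Finally, assume that the rates are equal. For the points $z$ of $\omega\cap\langle0,(0,t)\rangle$, taken in order of time, define $k(z)=f_z(\max_{z'\prec z}k(z'))$. The maximum is over the points in the diamond, and is $0$ if there are none. By Lemma \ref{lem:word}, $\max_zk(z)$ lies between $L_t-2$ and $L_t$. Call $z$ \emph{active} if $f_z$ increases its argument. Given all positions and all earlier colours, this has probability $1/3$. So the active points form a Poisson process of intensity $\rho_0$, and $\max_zk(z)$ is the length of its longest chain. Hence $v=2\sqrt{\rho_0/2}=\sqrt{2\rho_0}$.
\end{proof}

\end{document}
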